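\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Parabolic Curves of Quartic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arnold asked how many parabolic curves, closed or not, can lie on the graph of a real polynomial of given degree in two variables. We prove that in degree four the answer is six, one less than Harnack's bound. This rules out the configuration of three closed and four unbounded curves, which was left open by Ortiz-Rodr\'iguez and Sottile. More precisely, we show that exactly eighteen of the twenty types of real quartic curves transverse to the line at infinity are realized by Hessian curves.
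\end{abstract}

\maketitle

\section{Introduction}

A general surface in three-space is divided into an elliptic part, where it is locally convex, and a hyperbolic part, where it is saddle-shaped. The curves that separate them are called parabolic. They are preserved by projective transformations and they form the singular locus of the Gauss map. When the surface is the graph of a polynomial $f\in\R[x,y]$, they project onto the \emph{Hessian curve} of $f$, which is the zero set in $\R^2$ of
\[
h=f_{xx}f_{yy}-f_{xy}^2 .
\]
The Hessian curve is \emph{nonsingular} if $0$ is a regular value of $h$.

In \cite[Problem 2001-1]{Arnold}, Arnold asks for the largest number of parabolic curves on the graph of a polynomial of degree $d$; see also \cite{Astroidal}. One can count either the closed curves or all of them, and these are two different questions. Since $\deg h\le 2d-4$, Harnack's theorem gives an upper bound in both cases. For $d=4$ it allows four closed components, or else three closed and four unbounded ones, for a total of seven. However, the Hessian curves of quartics depend on at most $11$ parameters, while plane quartics depend on $14$, so it is not clear which configurations occur.

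Most of the work on this problem concerns constructions. Ortiz-Rodr\'iguez \cite{Ortiz} obtained $\binom{d-1}{2}$ closed components from products of linear polynomials, and Bertrand and Brugall\'e \cite{BB} obtained asymptotically $d^2$ by patchworking. Other realization and non-realization questions are studied in \cite{CO} and \cite{Guadarrama}. In degree four, Ortiz-Rodr\'iguez and Sottile \cite{OS} answered the first question by finding a Hessian curve with four closed components. Their computer search in degrees four to six took 628 days of CPU time, but it produced no quartic with three closed and four unbounded components. They suggested that Hessian curves might not reach Harnack's bounds. Our first result confirms this and answers the second question in degree four.

\begin{thmx}\label{thm:A}
A nonsingular Hessian curve of a real polynomial of degree four has at most six connected components. The bound is attained by
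\[
f=2x^4-3x^2y^2+2y^4+8x^3+24x^2-108y^2 .
\]
\end{thmx}

We deduce the bound from a classification. Let $f$ have degree four, and let $M$ be its Hessian matrix, with entries homogenized to ternary quadratic forms. We denote by $C\subseteq\RP^2$ the curve $\det M=0$ and by $L$ the line at infinity.

\begin{definition}\label{def:type}
We say that $f$ is \emph{admissible} if $C$ has no real singular point and is transverse to $L$ at its real points. In this case we label each oval of $C$ with the number of its points on $L$. The \emph{type} of $f$ is $[e_1,\dots,e_k]$ if $C$ consists of $k$ non-nested ovals with labels $e_1\ge\dots\ge e_k$. It is $\langle e_1,e_2\rangle$ if $C$ consists of an oval with label $e_1$ surrounding an oval with label $e_2$.
\end{definition}

Ovals with label $0$ are the closed components of the Hessian curve, and the sum of the labels is the number of unbounded components. By B\'ezout's theorem, a nonsingular quartic consists of at most four non-nested ovals or of two nested ones. This leaves twenty types:
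\begin{gather*}
\varnothing,\ [0],\ [0,0],\ [0,0,0],\ [0,0,0,0],\ \langle0,0\rangle,\qquad
[2],\ [2,0],\ [2,0,0],\ [2,0,0,0],\ \langle2,0\rangle,\\
[2,2],\ [2,2,0],\ [2,2,0,0],\ \langle2,2\rangle,\qquad
[4],\ [4,0],\ [4,0,0],\ [4,0,0,0],\ \langle4,0\rangle .
\end{gather*}
All of them occur among arbitrary affine quartics, see \cite{KW}. For Hessian curves the situation is different.

\begin{thmx}\label{thm:B}
No admissible quartic polynomial has type $[4,0,0]$ or $[4,0,0,0]$. Each of the other eighteen types is realized by an admissible quartic polynomial.
\end{thmx}

The paper is organized as follows. In Section \ref{sec:basic} we view $C$ as the envelope of the conics defined by the second directional derivatives of $f$. Such systems of contact conics are classical, see \cite[Section 6.2]{Dolgachev}. They allow us to read the topology of $C$ from the real roots of a binary sextic $\Delta$ (Proposition \ref{pro:topology}). Section \ref{sec:four} contains the main step. We show that, modulo the Hessian of the leading form of $f$, the sextic $-\Delta$ is the square of a cubic that belongs to a fixed pencil (Lemma \ref{lem:square}). Two convexity arguments then restrict the position of the roots of $\Delta$ and exclude the two types (Theorem \ref{thm:restriction}). In Section \ref{sec:char} we realize the other types and prove Theorem \ref{thm:A}. Our arguments are specific to degree four, and we do not determine Arnold's numbers in higher degree.

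\section{Basic results on Hessian curves of quartics}\label{sec:basic}

Let $f\in\R[x,y]$ have degree four, with leading form $f_4$. The entries of $M$ have even degree, so the signature of $M$ is well defined at every point of $\RP^2$. We set
\[
N=\{P\in\RP^2\mid \det M(P)\le 0\}.
\]
On each component of $\RP^2\setminus N$, the matrix $M$ is either positive definite or negative definite.

For $v=(s,t)$, consider the conic $K_v\subseteq\RP^2$ defined by
\[
f_{vv}=s^2f_{xx}+2stf_{xy}+t^2f_{yy}.
\]
Let $Q_v$ be the quadratic part of $f_{vv}$. We denote by $H(v)$ the determinant of $Q_v$, and by $\Delta(v)$ the determinant of the symmetric $3\times3$ matrix of $K_v$. They are binary forms of degrees four and six. Since fourth derivatives are symmetric, the matrix of $Q_v$ is the Hessian matrix of $f_4$ at $v$. Hence $H$ is the restriction of $\det M$ to $L$. If $H(v)\neq0$, then $K_v$ has a center $P_v\in\R^2$ and
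\begin{equation}\label{eq:center}
f_{vv}(P)=Q_v(P-P_v)+\frac{\Delta(v)}{H(v)} .
\end{equation}

\begin{definition}
We say that $f$ is \emph{generic} if it is admissible and $\Delta$ is squarefree and coprime to $H$. We denote by $n_+$ and $n_-$ the numbers of roots of $\Delta$ in $\RP^1$ at which $H$ is positive and negative, respectively.
\end{definition}

\begin{lemma}\label{lem:generic}
Admissible polynomials form an open set on which the type is locally constant. Generic polynomials are dense among all quartic polynomials.
\end{lemma}

\begin{proof}
The first statement follows from transversality and the compactness of $\RP^2$. For the second, observe that changing the quadratic part of $f$ adds an arbitrary constant symmetric matrix to its Hessian matrix. By Sard's theorem, for almost every such change the Hessian matrix, as a map on $\R^2$, avoids the zero matrix and is transverse to the matrices of rank one. Then the Hessian curve is nonsingular. If $H$ is squarefree as well, then $f$ is admissible. Finally, the condition that $H\Delta$ is squarefree is Zariski open, and it is satisfied in row 9 of Table \ref{table}.
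\end{proof}

We write $b_0$ for the number of connected components and $\chi$ for the Euler characteristic.

\begin{proposition}\label{pro:topology}
Let $f$ be generic and let $V=\{v\in\RP^1\mid K_v\neq\varnothing\}$.
\begin{enumerate}
\item $\chi(N)=(n_+-n_-)/2$.
\item Sending $v$ to the component of $N$ that contains $K_v$ gives a bijection between the components of $V$ and those of $N$.
\item The boundary points of $V$ are the roots of $\Delta$ at which $H>0$. In particular, $n_+$ is even. If $n_+>0$, then $b_0(N)=n_+/2$. If $n_+=0$, then $V$ is empty or equal to $\RP^1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the compact set
\[
\Sigma=\{(P,v)\in\RP^2\times\RP^1\mid P\in K_v\}.
\]
Its fiber over $P$ is the set of real zeros of the quadratic form $M(P)$. This form is nonzero, because $C$ is nonsingular. Hence $\Sigma$ projects onto $N$, two-to-one over the interior and one-to-one over $C$. It follows that $\chi(\Sigma)=2\chi(N)$.

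The fiber over $v$ is $K_v$. If $\Delta(v)\neq0$, then it is empty or a circle. If $\Delta(v)=0$, then by \eqref{eq:center} it is a point when $H(v)>0$ and a pair of lines when $H(v)<0$. These singular fibers have Euler characteristics $1$ and $-1$, so $\chi(\Sigma)=n_+-n_-$. This proves (1).

We cannot have $N=\RP^2$, since this would give $n_+=0$ and $\chi(N)=1$. Thus every component of $N$ has nonempty boundary, over which the two sheets of $\Sigma$ meet. The components of $N$ therefore correspond to those of $\Sigma$. The latter correspond to those of $V$, because every nonempty $K_v$ is connected. This proves (2).

Whether $K_v$ is empty depends only on its signature, which is constant between consecutive roots of $\Delta$. If $H(v)<0$, then $K_v$ is nonempty. Near a simple root of $\Delta$ with $H>0$, formula \eqref{eq:center} shows that $K_v$ is empty on exactly one side. This proves (3).
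\end{proof}

\begin{remark}\label{rmk:dictionary}
If $C$ consists of $k$ non-nested ovals, then $(b_0(N),\chi(N))$ equals $(k,k)$ when $N$ is inside the ovals and $(1,1-k)$ when it is outside. If $C$ consists of two nested ovals, then the pair equals $(1,0)$ when $N$ is the annulus between them and $(2,1)$ otherwise. As $N\neq\RP^2$, this pair determines the number of ovals and whether they are nested, unless it equals $(1,0)$.
\end{remark}

\section{Hessian curves with four points at infinity}\label{sec:four}

In this section $f$ is generic and $H$ has four real roots. They cut $\RP^1$ into four open arcs. We call $D_1,D_2$ the arcs where $H>0$ and $I_1,I_2$ those where $H<0$.

We start by choosing coordinates. The type of $f$ and the position of the roots of $\Delta$ with respect to these arcs are unaffected by affine changes of coordinates, by multiplying $f$ by a nonzero constant, and by adding a polynomial of degree at most one.

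\begin{lemma}\label{lem:normal}
Up to these operations,
\begin{equation}\label{eq:normal}
f=\tfrac1{12}(x^4+6mx^2y^2+y^4)+\tfrac13(\alpha x^3+\beta y^3)+\tfrac12\gamma(x,y),
\end{equation}
where $\gamma$ is a quadratic form. We may require either $-\frac13<m<0$ or $m>1$, as we prefer.
\end{lemma}

\begin{proof}
A multiple factor of $f_4$ would be a multiple factor of $H$, so $f_4$ is squarefree. By the classical normal form of real binary quartics, we may assume that $12f_4=x^4+6mx^2y^2+\varepsilon y^4$ with $\varepsilon=\pm1$. Then
\begin{equation}\label{eq:H}
H=ms^4+(\varepsilon-3m^2)s^2t^2+\varepsilon mt^4 .
\end{equation}
This form has four distinct real roots if and only if $\varepsilon=1$, $m\ne0$ and $(3m^2-1)/m>2$. The last inequality means that $-\frac13<m<0$ or $m>1$. The substitution $(x,y)\mapsto(x+y,x-y)$ replaces $m$ with $(1-m)/(1+3m)$, so it exchanges the two ranges. As $m\neq0$, a translation removes the monomials $x^2y$ and $xy^2$.
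\end{proof}

In these coordinates the roots of $H$ are $(1:\pm\tau)$ and $(\pm\tau:1)$, where $0<\tau<1$ and
\begin{equation}\label{eq:tau}
m(1+\tau^4)=(3m^2-1)\tau^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:fvv}
f_{vv}=(s^2+mt^2)x^2+4mst\,xy+(ms^2+t^2)y^2+2\alpha s^2x+2\beta t^2y+\gamma(s,t).
\end{equation}

\begin{lemma}\label{lem:square}
Set $\eta=m/(m^2-1)>0$ and
\[
\Gamma=\alpha s(ms^2-t^2)+\beta t(mt^2-s^2).
\]
There is a real quadratic form $\sigma$ such that
\begin{equation}\label{eq:square}
\Delta=\sigma H-\eta\Gamma^2 .
\end{equation}
In particular, $\Delta<0$ and $\Gamma\neq0$ at the four roots of $H$.
\end{lemma}

\begin{proof}
By \eqref{eq:fvv} we have $\Delta=\gamma H-R$, where
\[
R=\alpha^2s^4(ms^2+t^2)-4m\alpha\beta s^3t^3+\beta^2t^4(s^2+mt^2).
\]
Comparing the coefficients of $\alpha^2$, $\alpha\beta$ and $\beta^2$, one checks that
\[
m\Gamma^2=(m^2-1)R+(\alpha^2s^2-2m\alpha\beta st+\beta^2t^2)H .
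\]
This gives \eqref{eq:square}. The last statement holds because $\Delta$ is coprime to $H$.
\end{proof}

The next three results will deal with the case in which $N$ lies outside the ovals. In all three we take $-\frac13<m<0$, so that
\[
I_1=\{(1:t)\mid |t|<\tau\}\quad\text{and}\quad I_2=\{(s:1)\mid |s|<\tau\}.
\]
The first one is an instance of the convexity that comes from a negative Schwarzian derivative, familiar from one-dimensional dynamics \cite{dMvS}. We give a direct proof.

\begin{lemma}\label{lem:convex}
The function $|\Gamma(1,t)|/\sqrt{-H(1,t)}$ is convex on $(-\tau,\tau)$.
\end{lemma}

\begin{proof}
We regard $\Gamma$ and $H$ as polynomials in $t$. Both $m-t^2$ and $mt^3-t$ solve the equation $Hu''-H'u'+2(1+3mt^2)u=0$, hence so does $\Gamma$. For $\psi=\Gamma/\sqrt{-H}$ we obtain
\[
\psi''=\frac{\frac34(H')^2-\frac12HH''-2(1+3mt^2)H}{H^2}\,\psi
=-3m(1-m^2)\,\frac{1+6mt^2+t^4}{H^2}\,\psi .
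\]
The coefficient of $\psi$ is positive, because $-\frac13<m<0$. Thus $|\psi|$ is convex away from the finitely many zeros of $\psi$. At such a zero its left derivative is at most $0$ and its right derivative is at least $0$, so it is convex on the whole interval.
\end{proof}

\begin{proposition}\label{pro:tworoots}
Assume that $I_2$ contains a root of $\Gamma$ and no root of $\Delta$. Then $\Delta$ has at most two roots in $I_1$.
\end{proposition}

\begin{proof}
Let $v_0\in I_2$ be a root of $\Gamma$. The form $\Delta$ is negative at the endpoints of $I_2$, hence at $v_0$. Since $H(v_0)<0$, equation \eqref{eq:square} gives $\sigma(v_0)>0$.

Let $J=\{t\in(-\tau,\tau)\mid\sigma(1,t)<0\}$. The sets $\{\sigma<0\}$ and $I_1$ are connected subsets of $\RP^1\setminus\{v_0\}\cong\R$, so $J$ is an interval. If $J$ is nonempty, then $\sigma$ is indefinite. In that case $\sqrt{-\sigma(1,t)}$ is the geometric mean of two affine functions that are positive on $J$, so it is concave on $J$.

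By \eqref{eq:square}, a number $t\in(-\tau,\tau)$ satisfies $\Delta(1,t)>0$ if and only if
\[
t\in J\quad\text{and}\quad \frac{|\Gamma(1,t)|}{\sqrt{-H(1,t)}}-\sqrt{-\sigma(1,t)}<0 .
\]
The left hand side is convex on $J$ by Lemma \ref{lem:convex}, so these numbers form an interval, possibly empty. Every root of $\Delta$ in $I_1$ is simple, and is therefore an endpoint of this interval.
\end{proof}

Now we relate the hypothesis of Proposition \ref{pro:tworoots} to the topology of the Hessian curve.

\begin{lemma}\label{lem:connected}
Assume that $n_+=0$ and that $\Delta$ has a root in $I_1$. If $N\cap\R^2$ is disconnected, then $I_2$ contains a root of $\Gamma$ and no root of $\Delta$.
\end{lemma}

\begin{proof}
The set $\Sigma^\circ=\{(P,v)\in\R^2\times\RP^1\mid f_{vv}(P)=0\}$ projects onto $N\cap\R^2$, so it is disconnected. We study its projection to $\RP^1$. By the implicit function theorem, there is a local continuous section through every nonsingular point of a fiber.

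The fibers over the roots of $H$ are parabolas, since $\Delta\neq0$ there. As $n_+=0$, the fibers over $D_1$ and $D_2$ are nonempty ellipses. Thus the part of $\Sigma^\circ$ over the closure of each $D_j$ is connected. The fibers over $I_j$ are hyperbolas, except that over a root of $\Delta$ we have two lines meeting in $\R^2$. Both branches of the nearby hyperbolas accumulate on such a pair of lines, by \eqref{eq:center}. So the part of $\Sigma^\circ$ over $I_j$ is connected whenever $I_j$ contains a root of $\Delta$. In any case, its closure contains the two adjacent parabolas.

It follows that the part $\Sigma'$ of $\Sigma^\circ$ over $\RP^1\setminus I_2$ is connected, and that $\Delta$ has no root in $I_2$. In particular, $\Delta/H>0$ on $I_2$.

Let $v=(s,1)$ with $|s|<\tau$. By \eqref{eq:fvv}, the first coordinate of the center $P_v$ is
\[
\xi(s)=-\frac{s\,\bigl(\alpha s(ms^2+1)-2m\beta\bigr)}{H(s,1)} .
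\]
Since $Q_v(0,1)=ms^2+1>0$, formula \eqref{eq:center} shows that the line $x=\xi(s)$ misses the hyperbola $K_v$. This line passes through the center, so it separates the two branches. Hence the part of $\Sigma^\circ$ over $I_2$ consists of two connected sheets, defined by $x>\xi(s)$ and $x<\xi(s)$.

For $s=\pm\tau$, equation \eqref{eq:tau} gives
\[
(m-\tau^2)\bigl(\alpha s(ms^2+1)-2m\beta\bigr)=-2m\,\Gamma(s,1).
\]
Suppose that $\Gamma$ has no root in $I_2$. Then the numerator of $\xi$ takes nonzero values of opposite signs at $\tau$ and $-\tau$. Therefore $\xi$ tends to $+\infty$ at one end of $I_2$ and to $-\infty$ at the other. A local section through a point of the first parabola enters the sheet $x<\xi(s)$, while one through a point of the second enters the sheet $x>\xi(s)$. Both sheets are thus attached to $\Sigma'$, and $\Sigma^\circ$ is connected. This is a contradiction.
\end{proof}

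When $N$ lies inside the ovals, we will use the following result instead.

\begin{proposition}\label{pro:sixroots}
Neither $D_1$ nor $D_2$ contains six roots of $\Delta$.
\end{proposition}

\begin{proof}
This time we take $m>1$ in Lemma \ref{lem:normal}. Assume the contrary. Up to exchanging $x$ and $y$, the six roots lie in $\{(1:t)\mid|t|<\tau\}$. Changing the signs of $x$ and $y$ preserves this arc, so we may also assume that $\alpha\le0\le\beta$. Set
\[
v_1=(1,\tau),\quad v_2=(\tau,1),\quad v_3=(-\tau,1),\qquad
\mu=\frac{2\tau}{1+\tau^2},\quad \nu=\frac{1-\tau^2}{1+\tau^2}.
\]
Then $v_2=\mu v_1+\nu v_3$, and in particular $\mu\tau+\nu=1$. Up to sign, $\Delta$ is a product of six pairwise non-proportional linear forms that are positive at $v_1$ and $v_3$. The geometric mean is superadditive, with equality only for proportional vectors, so
\[
|\Delta(v_2)|^{1/6}>\mu|\Delta(v_1)|^{1/6}+\nu|\Delta(v_3)|^{1/6}.
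\]
Let $g_i=|\Gamma(v_i)|^{1/3}$. Since $H(v_i)=0$, equation \eqref{eq:square} turns this into
\begin{equation}\label{eq:concave}
g_2>\mu g_1+\nu g_3 .
\end{equation}

We are going to prove the opposite inequality. Define
\[
p=\tau(1-m\tau^2),\quad q=m-\tau^2,\quad \rho=\frac pq,\quad
A=\frac{2pq}{p^2+q^2},\quad B=\frac{q^2-p^2}{p^2+q^2}.
\]
Equation \eqref{eq:tau} yields
\begin{gather*}
pq=2\tau^3(m^2-1),\qquad p^2+q^2=\tau^2(1+\tau^2)(3m-1)(m^2-1),\\
p-\tau^3q=\tau^3\Bigl(m-\frac1m\Bigr),\qquad \mu^2=\frac{4m}{(3m-1)(m+1)}.
\end{gather*}
Thus $0<p<1-\tau^2<q$, so $A$ and $B$ are positive. We also get
\begin{equation}\label{eq:constants}
\rho>\tau^3,\qquad A=\frac{2\mu}{3m-1}=\frac{m+1}{2m}\,\mu^3<\mu^3,\qquad A\rho+B=1 .
\end{equation}
Evaluating $\Gamma$, we find
\[
g_1^3=|\alpha|q+\beta p,\qquad g_2^3=|\alpha|p+\beta q,\qquad g_3^3=\bigl|\beta q-|\alpha|p\bigr| .
\]
Hence $g_1^3\ge\rho g_2^3\ge\rho g_3^3$ and
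\[
g_2^3=Ag_1^3+B(\beta q-|\alpha|p)\le Ag_1^3+Bg_3^3 .
\]
The function $\Phi(z)=(\mu z+\nu g_3)^3-Az^3-Bg_3^3$ is increasing for $z\ge0$, because $A<\mu^3$. By \eqref{eq:constants},
\[
\Phi(g_1)\ge\Phi(\rho^{1/3}g_3)=\bigl((\mu\rho^{1/3}+\nu)^3-1\bigr)g_3^3\ge\bigl((\mu\tau+\nu)^3-1\bigr)g_3^3=0 .
\]
Therefore $g_2^3\le(\mu g_1+\nu g_3)^3$, in contradiction to \eqref{eq:concave}.
\end{proof}

We can now prove the first half of Theorem \ref{thm:B}.

\begin{theorem}\label{thm:restriction}
No admissible quartic polynomial has type $[4,0,0]$ or $[4,0,0,0]$.
\end{theorem}

\begin{proof}
Assume that $f$ has one of these types. By Lemma \ref{lem:generic}, we may take $f$ to be generic. Let $k\in\{3,4\}$ be the number of ovals, and let $E$ be the open disc bounded by the oval with label $4$.

Suppose first that $N$ lies inside the ovals. Then $b_0(N)=k$, so Proposition \ref{pro:topology} gives $n_+=2k$. Hence $k=3$, and the six roots of $\Delta$ are the boundary points of $V$. For $v\in I_1\cup I_2$, the conic $K_v$ meets $L$, so it lies in the component $\overline E$ of $N$. By Proposition \ref{pro:topology}(2), the arcs $I_1$ and $I_2$ lie in the same component of $V$. This component must contain one of $D_1$ and $D_2$. The other one then contains all six roots, against Proposition \ref{pro:sixroots}.

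Suppose now that $N$ lies outside the ovals. Then $\chi(N)=1-k$, so $n_--n_+\ge4$. Since $n_+$ is even and $n_++n_-\le6$, we have $n_+=0$ and $n_-\ge4$.

We claim that $N\cap\R^2$ is disconnected. If we identify $L$ with $\RP^1$, then $E\cap L=D_1\cup D_2$. Choose a smooth simple path in $E$ from $D_1$ to $D_2$ that meets $L$ only at its endpoints, and transversally. Compactify $\R^2$ by the circle of directions. The path splits the resulting disc into two parts, and its ends split the circle into two arcs. Each arc joins a direction in $D_1$ to a direction in $D_2$, so it contains a direction where $H<0$. Thus both parts contain points of $N\cap\R^2$. The path is disjoint from $N$, and the claim follows.

Take $-\frac13<m<0$ in Lemma \ref{lem:normal}. Up to exchanging $x$ and $y$, the form $\Delta$ has a root in $I_1$. By Lemma \ref{lem:connected}, the arc $I_2$ contains a root of $\Gamma$ and no root of $\Delta$. Proposition \ref{pro:tworoots} then gives $n_-\le2$, a contradiction.
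\end{proof}

\section{Characterization of the types of Hessian curves}\label{sec:char}

All the remaining types occur near a single explicit family.

\begin{proposition}\label{pro:realization}
Each of the eighteen types other than $[4,0,0]$ and $[4,0,0,0]$ is the type of an admissible quartic polynomial.
\end{proposition}

\begin{proof}
For $\varepsilon=\pm1$ and $\alpha\ge0$, consider
\[
f=\tfrac1{12}(x^4+6mx^2y^2+\varepsilon y^4)+\tfrac13\alpha x^3+\tfrac12(ax^2+by^2).
\]
Writing $w=t^2$, we have
\[
H(1,t)=\varepsilon mw^2+(\varepsilon-3m^2)w+m,\qquad
\Delta(1,t)=(a+bw)H(1,t)-\alpha^2(m+\varepsilon w).
\]
Table \ref{table} lists eighteen choices of the parameters. In each row, the real roots of $H$ and $\Delta$ in $\RP^1$ are simple and distinct. Each positive root $w$ accounts for two of them. In particular, $H$ has no real roots in rows 1--6, two in rows 7--11 and four in rows 12--18. By Lemma \ref{lem:generic}, we can replace $f$ with a nearby generic polynomial without changing these numbers, $n_+$ or $n_-$. We show that its type is the one in the last column.

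\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
$\begin{array}{r|rr|rrr|l|cc|l}
 &\varepsilon&m&\alpha^2&a&b&\Delta(1,t)\text{ up to a constant}&n_+&n_-&\text{type}\\ \hline
1&1&1/3&0&1&1&(w+1)^3&0&0&\varnothing\\
2&1&1/3&0&-1&1&(w-1)(w+1)^2&2&0&[0]\\
3&1&1/3&9&11&-2&(w-1)(w-2)(2w-1)&6&0&[0,0,0]\\
4&1&1/3&0&-1&-1&(w+1)^3&0&0&\langle0,0\rangle\\
5&1&-1&0&-1&1&(w-1)(w+1)^2&0&2&[0,0]\\
6&1&-1&144&-21&1&(w-3)(w-5)(w-11)&0&6&[0,0,0,0]\\ \hline
7&-1&1&4&1&-1&(w-1)(w+1)(w+3)&0&2&[2,0]\\
8&-1&1&11&-1&1&(w-1)(w-2)(w+6)&0&4&[2,0,0]\\
9&-1&1&220&25&-1&(w-3)(w-5)(w-13)&0&6&[2,0,0,0]\\
10&-1&-1&11&-1&-1&(w+1)(w+2)(w-6)&2&0&[2]\\
11&-1&-1&9&1&1&(w+1)(w^2-4w+8)&0&0&\langle2,0\rangle\\ \hline
12&1&2&21&70&-16&(8w-1)(4w^2-39w+98)&2&0&[4]\\
13&1&2&1&2&1&(w+2)(2w^2-11w+1)&4&0&[2,2]\\
14&1&2&7&-2&-1&(w+2)(w-1)(2w-9)&0&4&[2,2,0]\\
15&1&2&14&-2&-1&(w+2)(2w^2-11w+16)&0&0&\langle4,0\rangle\\
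16&1&-1/4&1&2&-8&(4w-1)(4w^2-13w+2)&0&6&[2,2,0,0]\\
17&1&-1/4&9&-1&4&(4w-1)(4w^2-13w+40)&0&2&[4,0]\\
18&1&-1/4&5/4&-1&4&(4w-1)(w-1)(4w-9)&4&2&\langle2,2\rangle
\end{array}$
\medskip
\caption{Realization of the eighteen types.}\label{table}
\end{table}

In row 1 the conic $f_{xx}=0$ is empty and $n_+=0$, so $V$ and $N$ are empty.

In rows 4, 11 and 15, the matrix $M$ is definite at the origin and at the point $(0:1:0)\in L$, with opposite signs. Hence $\RP^2\setminus N$ is disconnected. Since $(b_0(N),\chi(N))=(1,0)$, the set $N$ is an annulus and the ovals are nested. On $L$, the trace of $M$ shows that all definite values of $M$ have the same sign. So $L$ meets only one component of $\RP^2\setminus N$. This must be the outer one, which meets every line. Therefore the inner oval has label $0$.

In all other rows, Proposition \ref{pro:topology} and Remark \ref{rmk:dictionary} determine the number of ovals and whether they are nested. This determines the type in rows 2, 3, 5--10 and 12. In rows 14 and 16 it also does, thanks to Theorem \ref{thm:restriction}.

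In rows 13 and 18, both $D_1$ and $D_2$ contain roots of $\Delta$. Hence $I_1$ and $I_2$ lie in different components of $V$, and both components of $N$ meet $L$. It follows that both ovals meet $L$.

In row 17 there are two non-nested ovals and $N$ lies outside them. The matrix $M$ is negative definite at $(-5,0)$, while its trace is positive on $L$. The oval surrounding $(-5,0)$ therefore has label $0$, and the other one has label $4$.
\end{proof}

Theorem \ref{thm:B} follows from Theorem \ref{thm:restriction} and Proposition \ref{pro:realization}. We now check the polynomial of Theorem \ref{thm:A} directly.

\begin{example}\label{ex:six}
For $f=2x^4-3x^2y^2+2y^4+8x^3+24x^2-108y^2$ we have
\[
-\frac{h}{144}=y^4-\Bigl(\frac{13}4x^2+8x+17\Bigr)y^2+(x^2+2x+2)(x^2+36).
\]
As a quadratic polynomial in $y^2$, this has two roots whose sum and product are positive for every real $x$. Its discriminant is
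\[
\tfrac1{16}(105x^4+704x^3+360x^2-256x+16),
\]
which is negative at $x=-2$, positive at $x=0$ and negative at $x=\frac15$. So the discriminant has four simple real roots, and it is nonnegative on two half-lines and one bounded interval. Hence the Hessian curve is nonsingular and misses the line $y=0$. Each of the half-planes $y>0$ and $y<0$ contains one closed and two unbounded components.
\end{example}

It remains to prove the upper bound in Theorem \ref{thm:A}, where no assumption is made at infinity.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let the Hessian curve have $o$ closed and $u$ unbounded components, and suppose that $o+u\ge7$. Each unbounded component meets a large circle at least twice, so $u\le4$ and $o\ge3$. By intersecting with lines, we see that $h$ has degree four and that no closed component surrounds another. Choose points $P_1,P_2,P_3$ inside three closed components.

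Assume that there is a fourth closed component, or that $C$ has a real singular point on $L$. Let $P_4$ be a point inside that component in the first case, and the singular point in the second. Let $P_5$ lie on a component of the Hessian curve not used so far. For general $P_1,P_2,P_3$, the conic through the five points is irreducible, and it is not contained in $C$. It meets $C$ in at least $6+2+1=9$ points counted with multiplicity, which contradicts B\'ezout's theorem.

Thus $o=3$, $u=4$, and $C$ has no real singular point. Each real point of $C\cap L$ then accounts for exactly two of the eight ends of the unbounded components. So $C$ meets $L$ in four distinct points, necessarily transversally, and $f$ is admissible. A quartic has at most four ovals, and here three of them have label $0$. The type of $f$ is therefore $[4,0,0,0]$, in contradiction to Theorem \ref{thm:restriction}. Example \ref{ex:six} shows that six components can occur.
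\end{proof}

\end{document}
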